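\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\A}{\mathsf{A}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\s}{\mathsf{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The gluon condensate and the Gribov horizon\\ in the Maximal Abelian Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Yang--Mills theory in the Maximal Abelian Gauge with an infrared cutoff~$\Lambda$. We compute the 1-loop gluon mass terms for every compact simple gauge group, a general cutoff function and arbitrary gauge parameters. For $SU(2)$ this corrects a formula of Efremov and, for the Gaussian cutoff, reverses its sign. A negative mass term alone does not produce a condensate, because the classical potential has flat directions. We therefore calculate the 1-loop potential along these directions to all orders in the field. For $SU(2)$ and an explicit class of cutoffs we prove that it is strictly convex in $A^+A^-$ and that its slope diverges at the Gribov horizon of the regularized ghost operator. It then has a non-trivial minimum if and only if the mass term is negative. This minimum is unique up to symmetries, and at weak coupling it is locally stable against all constant perturbations. In the Spin-Charge variables it lies at $\mathbf n_3=0$ and $\rho^2\sim\Lambda^2/g^2$. A non-trivial stationary point also exists for every other compact simple group.
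\end{abstract}

\section{Introduction}

Many proposals for a low energy description of Yang--Mills (YM) theory start by separating the abelian components of the gauge field from the charged ones~\cite{hooft,cho,fn99}. In the Spin-Charge decomposition of L.D.~Faddeev and A.J.~Niemi~\cite{fn07} the charged components $A^\pm$ of an $SU(2)$ field are traded for a density $\rho$, with $\rho^2=A^+_\mu A^-_\mu$, and for $\sigma$-model fields, among them a unit vector $\mathbf n$. These fields make sense only where $\rho\neq0$. Since the classical action has no scale, a non-zero $\rho$ must be a quantum effect.

A.N.~Efremov~\cite{efremov} looked for this effect in the effective action at a finite infrared cutoff $\Lambda$ in the Maximal Abelian Gauge (MAG). His main result is a 1-loop formula for the term $\delta m^2A^+A^-$, with $\delta m^2<0$ in the MAG for all cutoff functions $e^{-(p^2/\Lambda^2)^n}$, $n=1,2,\dots$ Adding this term to the classical action gives the potential
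\begin{equation}
\delta m^2\rho^2+\frac{g^2}{2}\,\mathbf n_3^2\,\rho^4 .\label{trunc}
\end{equation}
If one imposes $\mathbf n_3=\pm1$, this is a Mexican hat. However, \eqref{trunc} decreases as $|\mathbf n_3|$ decreases, and at $\mathbf n_3=0$ it is unbounded below. The mass term therefore leaves open whether there is a condensate.

In this paper we settle that question at 1-loop. First we compute the mass terms for any compact simple group and a general cutoff, see~\eqref{malpha}. For $SU(2)$ the result differs from that of~\cite{efremov} by the contribution of one graph, and $\delta m^2$ turns out to be positive for $n=1$. Then we calculate the whole 1-loop potential at $\mathbf n_3=0$, see~\eqref{V0}. For every $n\geq2$, and all gauge parameters between the MAG and the Feynman gauge, we prove that it has exactly one minimum. The field is stopped by the Faddeev--Popov determinant, which repels it from the Gribov horizon of the theory with cutoff. The resulting $\rho^2$ exceeds the Mexican hat value by a factor of order~$1/g^2$.

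The cutoff-induced mass was computed in the Lorenz gauge by U.~Ellwanger~\cite{ell}, and its dependence on the cutoff function was pointed out in~\cite{ehw}. A Wilsonian action for the field $\mathbf n$ of~\cite{cho,fn99} was studied by H.~Gies~\cite{gies}. In the MAG, gluon masses have been added by hand~\cite{ew,egmond} or obtained from a potential for a composite operator~\cite{dudal}. Potentials with non-trivial minima are also known in background gauges, for the Faddeev--Niemi variables~\cite{freyhult} and, from flow equations, for a constant field strength~\cite{rw,horak}. The use of a 1-loop potential on constant commuting fields goes back to finite volume calculations~\cite{luscher}. For the horizon see~\cite{gribov} and, in the MAG,~\cite{capri}. As far as we know, the potential studied here has not been computed before.

Section~\ref{mag} fixes the gauge and the regularization. In section~\ref{sti} we show that the Slavnov--Taylor identities determine the potential on commuting fields. Section~\ref{mass} gives the mass terms, and section~\ref{convex} the main result. In section~\ref{model} we prove stability and return to the Spin-Charge decomposition.

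\section{Maximal Abelian Gauge}\label{mag}

Let $\mathfrak g=\mathfrak h\oplus\mathfrak m$ be a compact simple Lie algebra, where $\mathfrak h$ is a Cartan subalgebra and $\mathfrak m$ is the sum of the real root planes $\mathfrak m_\alpha$. We denote by $\Pi$ the projector on $\mathfrak h$. The scalar product is normalized by $|\alpha|^2=1$ for long roots. Then $\tr(\ad T)^2=-N|T|^2$, where $N$ is the dual Coxeter number, equal to $N$ for $SU(N)$.

We absorb the coupling in the field and write $\A=a+W$, with $a\in\mathfrak h$ and $W\in\mathfrak m$. For $SU(2)$ the canonically normalized fields satisfy $|W|^2=2g^2A^+_\mu A^-_\mu$. The Euclidean action is
\begin{gather}
L=\frac1{g^2}\int d^4x\,\Big(\frac14|F_{\mu\nu}|^2+b\cdot\mathcal G-\frac12\,b\cdot\hat\xi\, b-\bar c\cdot\mathcal G'[Dc]\Big),\\
\mathcal G=\partial_\mu\A_\mu+[a_\mu,W_\mu],\qquad \hat\xi=\xi(1-\Pi)+\zeta\Pi,\qquad \xi,\zeta\geq0 .
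\end{gather}
Here $\mathcal G'$ is the linearization of $\mathcal G$, and $b=-iB$ is the auxiliary field. The MAG is $\xi=\zeta=0$. The action of~\cite{efremov} is the case $SU(2)$, $\zeta=\xi$. The quartic ghost coupling required for renormalization at $\xi\neq0$ does not enter the 1-loop potential, and we omit it.

As in~\cite{efremov}, every free propagator, including the mixed $\A$--$b$ propagator, is multiplied by
\begin{equation}
\tau(x)=1-\sigma(x),\qquad x=\ell^2/\Lambda^2 .
\end{equation}
We allow any Lipschitz function $\sigma$ with $\sigma(0)=1$ and $0\leq\sigma(x)<1$ for $x>0$, decreasing faster than any power. Examples are $\sigma=e^{-x^n}$, used in~\cite{efremov}, and Litim's cutoff $\sigma=\max(1-x,0)$~\cite{litim}. Four numbers will characterize the cutoff:
\begin{equation}
I_1=\int_0^\infty\!\sigma\tau\,dx,\quad I_2=\int_0^\infty\!\sigma^2dx,\quad J=\int_0^\infty\!\sigma\tau^2\,\frac{dx}x,\quad \kappa=\inf_{x>0}\frac{x}{\tau(x)}>0 .
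\end{equation}
We denote by $\F$ the effective action with the quadratic cutoff term subtracted.

Take a constant field $\A$, with $b=0$, and fluctuations of momentum $\ell$. Put
\begin{equation}
\begin{aligned}
Y_\mu&=-i\ad\A_\mu,& P_\mu&=\ell_\mu+Y_\mu,\\
X_\mu&=-i\ad a_\mu+i(\ad W_\mu)\Pi,&\qquad G_\mu&=\ell_\mu+X_\mu ,
\end{aligned}
\end{equation}
so that $D_\mu=iP_\mu$ and $\mathcal G'[q]=iG_\mu q_\mu$. After a phase is absorbed in the fluctuation of $b$, the bosonic Hessian and the ghost operator are
\begin{equation}
H=\begin{pmatrix}K&G^\dagger\\ G&-\hat\xi\end{pmatrix},\qquad K_{\mu\nu}=P^2\delta_{\mu\nu}+P_\mu P_\nu-2P_\nu P_\mu,\qquad M=G_\mu P_\mu .
\end{equation}
At $\A=0$ we have
\begin{equation}
H_0^{-1}=\begin{pmatrix}C_{\mu\nu}&\ell_\mu/\ell^2\\ \ell_\nu/\ell^2&0\end{pmatrix},\qquad
C_{\mu\nu}=\frac1{\ell^2}\Big(\delta_{\mu\nu}+(\hat\xi-1)\frac{\ell_\mu\ell_\nu}{\ell^2}\Big).
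\end{equation}
The cutoff replaces $H$ by $H_0/\tau+H-H_0=H_\tau/\tau$, and similarly for $M$, where
\begin{equation}
H_\tau=\sigma H_0+\tau H,\qquad M_\tau=\sigma\ell^2+\tau M .
\end{equation}
The potential in $\F$ is therefore $U=g^{-2}U_0+U_1$ to 1-loop, with
\begin{gather}
U_0=\frac14\sum_{\mu,\nu}\big|[\A_\mu,\A_\nu]\big|^2+\frac1{2\xi}\big|[a_\mu,W_\mu]\big|^2,\\
U_1=\int\!\frac{d^d\ell}{(2\pi)^d}\,\Psi(\ell,\tau),\qquad \Psi=\frac12\log\det(H_0^{-1}H_\tau)-\log\det\frac{M_\tau}{\ell^2}.\label{U1}
\end{gather}
The phase of $\det M_\tau$ is odd in $\ell$ and drops out. We use dimensional regularization, with minimal subtraction at the scale~$\Lambda$.

For $\xi>0$ the field $b$ has been eliminated by its tree level equation $b=[a_\mu,W_\mu]/\xi$. When this is non-zero, $K$ acquires a term linear in $b$, whose form we shall not need. For $\xi=0$ we impose $[a_\mu,W_\mu]=0$, drop the last term of $U_0$ and set $b=0$.

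We record a regularity property. The two determinants in~\eqref{U1} are polynomials in the fields. Their coefficients are bounded uniformly in $\ell$, because $\tau\leq\min(1,x/\kappa)$. By homogeneity, a monomial of mass dimension $j$ has a coefficient $O(|\ell|^{-j})$ at large~$\ell$. Suppose that at some field both determinants are bounded below by a positive constant, uniformly in~$\ell$. Then near this field the part of $\Psi$ of dimension $j\geq5$ is analytic and absolutely integrable, while the part with $j\leq4$ gives a polynomial. Hence $U_1$ is real analytic there.

\section{Slavnov--Taylor identities}\label{sti}

The action is invariant under $\s\A=Dc$, $\s c=-\frac12[c,c]$, $\s\bar c=b$, $\s b=0$. The cutoff term is $\frac12\Phi\mathbf R\Phi$, where $\Phi$ collects all fields and $\mathbf R$ is $\sigma/\tau$ times the free kernel. A BRST change of variables gives the modified identity~\cite{ell,efremov}
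\begin{equation}
\langle\s\Phi^i\rangle\,\frac{\delta\F}{\delta\Phi^i}=\Delta,\qquad \Delta=\big\langle\s\Phi^i\,(\mathbf R\Phi)_i\big\rangle_{\rm conn}.\label{msti}
\end{equation}
At 1-loop $\Delta$ is an ultraviolet finite integral of tree level quantities.

Let the components $\A_\mu$ commute, and let $b=0$. Then $K_{\mu\nu}=P^2\delta_{\mu\nu}-P_\mu P_\nu$. Write the fluctuation as $q_\mu=q^\perp_\mu+P_\mu\omega$ with $P_\mu q^\perp_\mu=0$. The Gram determinant of this change of variables is $\det P^2$. The block of $H$ belonging to $q^\perp$ is $P^2$ on each of $d-1$ polarizations, and $\omega$ couples only to the auxiliary field, through~$M$. Thus $|\det H|=(\det P^2)^{d-2}|\det M|^2$, and for large $\ell$
\begin{equation}
\Psi(\ell,1)=\Psi_*(\ell):=\frac{d-2}2\log\det\frac{P^2}{\ell^2}.\label{star}
\end{equation}
The eigenvalues of $P^2$ have the form $(\ell+k)^2$, so the dimensionally regularized integral of $\Psi_*$ vanishes by translation invariance. Consequently, for commuting fields there is no pole and
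\begin{equation}
U_1=\int\frac{d^4\ell}{(2\pi)^4}\,\big(\Psi(\ell,\tau)-\Psi_*(\ell)\big),\label{master}
\end{equation}
where the integrand decreases rapidly.

For $\A_\mu=k_\mu T$ this result does not depend on the ultraviolet regularization. Indeed, take another scheme in which~\eqref{msti} holds, such as the momentum cutoff of~\cite{efremov}. At $b=c=\bar c=0$ the two 1-loop actions differ by a local $O(4)$ invariant functional $\mathcal P(\A)$ of dimension at most four. Subtract the two identities~\eqref{msti} at $b=\bar c=0$ and evaluate on a flat connection, where $\delta L/\delta\A=0$. This gives $\int Dc\cdot\delta\mathcal P/\delta\A=0$. Hence $\mathcal P(T\partial\omega)=0$ for every compactly supported function~$\omega$. The parts quadratic and quartic in $\omega$ are
\[
\int\big(c_1|\partial\omega|^2+c_2(\partial^2\omega)^2\big)\qquad\text{and}\qquad c_3\int|\partial\omega|^4 ,
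\]
so $c_1=c_2=c_3=0$. The contribution $c_1k^2+c_3k^4$ of $\mathcal P$ to the potential therefore vanishes.

\section{Mass terms}\label{mass}

By invariance under $O(4)$ and the maximal torus, the quadratic part of $U_1$ does not mix $\mathfrak h$ and the different root planes. It is determined by its values on commuting fields $\A_\mu=k_\mu T$, with $T\in\mathfrak h$ or $T\in\mathfrak m_\alpha$.

The second order part of $\Psi$, averaged over the direction of $\ell$, has the form $(\tau\mathcal T+\tau^2\mathcal B)/\ell^2$. The tadpole $\mathcal T$ comes from the terms $Y^2\delta_{\mu\nu}-Y_\mu Y_\nu$ in $K$ and $X\cdot Y$ in $M$. The average of $C_{\mu\nu}$ is $\delta_{\mu\nu}(3+\hat\xi)/(4\ell^2)$, so
\begin{equation}
\mathcal T=\tr\Big(\frac98Y^2+\frac38\hat\xi\,Y^2-X\cdot Y\Big).
\end{equation}
The bubble $\mathcal B$ need not be computed, since~\eqref{star} fixes the sum. The second order part of $\Psi_*$ is $\tr\big(Y^2/\ell^2-2(\ell\cdot Y)^2/\ell^4\big)$, and therefore $\mathcal T+\mathcal B=\frac12\tr Y^2$. Using
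\[
\tau\mathcal T+\tau^2\mathcal B-(\mathcal T+\mathcal B)=\sigma\tau\big(\mathcal T-2(\mathcal T+\mathcal B)\big)-\sigma^2(\mathcal T+\mathcal B)
\]
we find the quadratic part of the potential,
\begin{equation}
U_1^{(2)}=\frac{\Lambda^2}{16\pi^2}\Big\{I_1\tr\Big(\frac18Y^2+\frac38\hat\xi\,Y^2-X\cdot Y\Big)-\frac12I_2\tr Y^2\Big\}.\label{quad}
\end{equation}
For $\A=W\in\mathfrak m_\alpha$ we have $X=-Y\Pi$, $\tr Y^2=N|W|^2$ and $\tr\Pi Y^2=|\alpha|^2|W|^2$. For $\A=a$ we have $X=Y$ and $\Pi Y=0$. Writing $2g^2U_1^{(2)}=m_{\mathfrak h}^2|a|^2+\sum_{\alpha>0}m_\alpha^2|W_\alpha|^2$, we obtain
\begin{align}
m_\alpha^2&=\frac{g^2\Lambda^2}{64\pi^2}\Big\{\big[N(1+3\xi)+|\alpha|^2(8+3\zeta-3\xi)\big]I_1-4NI_2\Big\},\label{malpha}\\
m_{\mathfrak h}^2&=\frac{g^2\Lambda^2}{64\pi^2}\,N\big\{(3\xi-7)I_1-4I_2\big\}.\label{mh}
\end{align}
This is our first result. It holds for every compact simple group and every cutoff of section~\ref{mag}.

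For $\sigma=e^{-x^n}$ one has $I_2=2^{-1/n}\,\Gamma(1+1/n)$ and $I_1=(2^{1/n}-1)I_2$. For $SU(2)$ and $\zeta=\xi$, formula~\eqref{malpha} becomes
\begin{equation}
\delta m^2=\frac{g^2\Lambda^2}{32\pi^2}\,\Gamma\Big(1+\frac1n\Big)\Big((3\xi+5)\big(1-2^{-1/n}\big)-4\cdot2^{-1/n}\Big).\label{msu2}
\end{equation}
The formula in section~4 of~\cite{efremov} has $3\xi+4$ and $9/2$ in place of $3\xi+5$ and~$4$. We have three checks of our coefficients.
\begin{itemize}
\item In the Lorenz gauge $X=0$. For $n=1$, equation~\eqref{quad} then gives the mass squared $3Ng^2\Lambda^2(\xi-1)/(128\pi^2)$, which is equation~(28) of~\cite{ell}.
\item In the sharp cutoff limit $I_1\to0$ and $I_2\to1$. Only the modes with $\ell^2<\Lambda^2$ are removed from~\eqref{star}, so the mass squared must be $-Ng^2\Lambda^2/(16\pi^2)$ in all these gauges. Formula~\eqref{msu2} has this limit, while that of~\cite{efremov} gives $9/8$ of it.
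\item In appendix~\ref{graphs} we derive~\eqref{msu2} a second time, from~\eqref{msti}. The integrand of~\cite{efremov} is recovered exactly if the graph with the mixed $\A$--$b$ propagator is left out.
\end{itemize}

The sign of $m_\alpha^2$ depends on the cutoff only through $I_1/I_2$. For $\xi,\zeta\in[0,1]$ the square bracket in~\eqref{malpha} is at most $4N+8\leq8N$, so $m_\alpha^2<0$ whenever $I_1/I_2<1/2$. This covers all $n\geq2$, all groups and all roots. For $n=1$ and $\xi=\zeta=0$ we have $m_\alpha^2<0$ exactly when $3N>8|\alpha|^2$. This is true for every simple algebra except $\mathfrak{su}(2)$, where $\delta m^2=+g^2\Lambda^2/(64\pi^2)$.

\section{Convexity of the effective potential}\label{convex}

Let $\alpha$ be a long root. Choose orthonormal $T_1,T_2\in\mathfrak m_\alpha$ and $T_3\in\mathfrak h$ with $[T_i,T_j]=\epsilon_{ijk}T_k$. We consider the fields
\begin{equation}
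W_\mu=k_\mu T_1,\qquad a=0,\qquad z=k^2/\Lambda^2 .\label{line}
\end{equation}
They satisfy the gauge condition and have $U_0=0$. We write $U=U_1=\Lambda^4V(z)/(16\pi^2)$, so that
\begin{equation}
V(0)=0,\qquad V'(0)=\frac{8\pi^2m_\alpha^2}{g^2\Lambda^2}.\label{slope0}
\end{equation}

\paragraph{The potential.}
Let $\theta$ be the angle between $\ell$ and $k$, and put
\begin{equation}
t=\frac{z\tau}{x},\quad \gamma=\cos^2\theta,\quad r_1=\zeta\sigma(1-\gamma),\quad r_2=\gamma+\xi(1-\gamma),\quad r_3=\gamma+r_1 .
\end{equation}
In appendix~\ref{dets} we show that the colour directions $T_2,T_3$ contribute
\begin{gather}
\det\frac{M_\tau}{\ell^2}=1-t,\qquad \det(H_0^{-1}H_\tau)=(\Omega_+\Omega_-)^2\,\mathcal D,\label{detformula}\\
\Omega_\pm=1+t\pm2\sqrt{\tau t}\cos\theta,\qquad
\mathcal D=\tau(1-t)^2(1+r_1t)+\sigma(1+r_2t)(1+r_3t).\label{D}
\end{gather}
The ghost determinant stays away from zero for all $\ell$ exactly when $z<\kappa$. We call $z=\kappa$ the horizon and work on $0\leq z<\kappa$. There $\Omega_\pm\geq(1-\sqrt t)^2$ and $\mathcal D\geq(1-t)^2$.

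The other colour directions give a term $(N-2)V_{\rm d}(z)$, which is absent for $SU(2)$. By appendix~\ref{dets} their determinants stay positive for $z<4\kappa$, so $V_{\rm d}$ is smooth on $[0,\kappa]$. By section~\ref{mag}, $U_1$ is analytic near each field~\eqref{line} with $z<\kappa$.

Denote by $\langle\cdot\rangle$ the average with the measure $\frac2\pi\sin^2\theta\,d\theta$. We have $\langle\gamma\rangle=1/4$ and $\langle\gamma^2\rangle=1/8$. Expanding in Fourier modes gives $\langle\log(1+2y\cos\theta+y^2)\rangle=y^2/2$ for $|y|\leq1$. It follows that
\begin{equation}
\phi(t,\tau):=\langle\log\Omega_\pm\rangle=\log R+\frac{\tau t}{2R^2},
\end{equation}
where $R$ is the larger root of $R^2-(1+t)R+\tau t=0$.

In the same way, the part of $\langle\Psi_*\rangle$ belonging to $T_2,T_3$ equals $z/x$ for $x\geq z$, and $2\log(z/x)+x/z$ for $x<z$. Since
\[
\int_0^z x\Big(\frac zx-2\log\frac zx-\frac xz\Big)dx=\frac{z^2}6 ,
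\]
formula~\eqref{master} gives $V=V_0+(N-2)V_{\rm d}$ with
\begin{equation}
V_0(z)=\frac{z^2}6+\int_0^\infty\Big(x\,\psi\big(z\tau/x,\tau\big)-z\Big)dx,\qquad
\psi=2\phi+\langle f\rangle,\qquad f=\frac12\log\frac{\mathcal D}{(1-t)^2}.\label{V0}
\end{equation}
The function $\psi$ is smooth for $t<1$, and $\psi(t,1)=t$. We may therefore differentiate under the integral:
\begin{equation}
V_0'=\frac z3+\int_0^\infty(\tau\psi_t-1)\,dx,\qquad V_0''=\frac13+\int_0^\infty\tau^2\psi_{tt}\,\frac{dx}x .\label{derivs}
\end{equation}

\paragraph{Bounds on the integrand.}
The equation for $R$ can be written in either of the forms
\[
(R-1)(R-t)=\sigma t,\qquad (R-\tau)(R-t)=\sigma R .
\]
The first shows that $R\geq1$. It also shows that $R\geq t+\sigma$, because at $R=t+\sigma$ its left side minus its right side is $-\sigma\tau\leq0$. Hence $R_t=(R-\tau)/(2R-1-t)$ lies in $[0,1]$. Differentiating $\phi$ and using the second form, we get
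\begin{equation}
\phi_t=\frac1R-\frac\tau{2R^2}>0,\qquad \phi_{tt}=-\frac{R-\tau}{R^3}\,R_t\geq-\frac{\sigma}{1-t}.\label{phibound}
\end{equation}

Next write $2f=\log(\tau e^{h_1}+\sigma e^{h_2})$, where
\[
h_1=\log(1+r_1t),\qquad h_2=\log(1+r_2t)+\log(1+r_3t)-2\log(1-t).
\]
Since $h_2\geq h_1$, the weight $w=\sigma e^{h_2}/(\tau e^{h_1}+\sigma e^{h_2})$ satisfies $w\geq\sigma$ and $1-w\leq\tau$. Thus
\begin{align}
2f_t&=(1-w)h_1'+wh_2'\geq\frac{2\sigma}{1-t},\label{fbound}\\
2f_{tt}&=(1-w)h_1''+wh_2''+w(1-w)(h_1'-h_2')^2 .\label{ftt}
\end{align}

Now let $\xi,\zeta\in[0,1]$. Then $r_2,r_3\leq1$, so $h_2''\geq2(1-t)^{-2}-r_2^2-r_3^2\geq0$. Also $h_1''\geq-r_1^2$. Dropping the last term of~\eqref{ftt}, we find
\[
2f_{tt}\geq\frac{2\sigma}{(1-t)^2}-\sigma r_2^2-\big(\sigma r_3^2+\tau r_1^2\big).
\]
The last bracket is
\[
\sigma\big(\gamma^2+2\sigma\zeta\gamma(1-\gamma)+\sigma\zeta^2(1-\gamma)^2\big)\leq\sigma\big(\gamma+\zeta(1-\gamma)\big)^2 .
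\]
We average, using $\langle(\gamma+\xi(1-\gamma))^2\rangle=(1+2\xi+5\xi^2)/8$, and add~\eqref{phibound}. With the identity $(1-t)^{-2}-2(1-t)^{-1}=t^2(1-t)^{-2}-1$ this gives
\begin{equation}
\psi_{tt}\geq\sigma\Big(\frac{t^2}{(1-t)^2}-\beta\Big),\qquad \beta=\frac{18+2(\xi+\zeta)+5(\xi^2+\zeta^2)}{16}\in\Big[\frac98,2\Big].
\end{equation}
Substituting in~\eqref{derivs} we arrive at
\begin{equation}
V_0''(z)>\frac13-\beta J\qquad\text{for }0<z<\kappa .\label{conv}
\end{equation}

\paragraph{The horizon.}
Here $\xi,\zeta\geq0$ are arbitrary. Suppose that
\begin{equation}
\text{the infimum $\kappa$ is attained at some $x_0>0$ with $\sigma(x_0)>0$.}\label{H}
\end{equation}
By~\eqref{phibound}, $2\tau\phi_t-1\geq-1$. For $x>2\kappa$ we have $t\leq1/2$, and then $2\tau\phi_t-1=O(\sigma)$ uniformly. So the integral of $2\tau\phi_t-1$ is bounded below uniformly in $z<\kappa$. Together with~\eqref{fbound} and the smoothness of $V_{\rm d}$, this yields
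\begin{equation}
V'(z)\geq\int_0^\infty\frac{\sigma\tau\,dx}{1-z\tau/x}-\mathrm{const}.
\end{equation}
Since $\sigma$ is Lipschitz, $1-\kappa\tau/x\leq\mathrm{const}\,|x-x_0|$ near $x_0$, where $\sigma\tau>0$. By monotone convergence,
\begin{equation}
V'(z)\to+\infty\qquad\text{as }z\to\kappa .\label{wall}
\end{equation}

\paragraph{Stationarity.}
We use the principle of symmetric criticality~\cite{palais}. Both $U_0$ and $U_1$ are invariant under the following orthogonal maps.
\begin{itemize}
\item The subtorus generated by $\ker\alpha$. Its fixed points form $\mathfrak h\oplus\mathfrak m_\alpha$.
\item The reflection of all four coordinates combined with $e^{\pi\ad T_3}$. It reverses $a$ and fixes~$\mathfrak m_\alpha$.
\item The map $e^{\pi\ad T_1}$. It preserves $\mathfrak h$, fixes $T_1$ and reverses~$T_2$.
\end{itemize}
The common fixed points are exactly the fields~\eqref{line}. At such a field the gradient of $U$ is invariant too, so it has no component transverse to~\eqref{line}. A zero of $V'$ is therefore a stationary point of $U$ among all constant fields.

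\medskip
Combining~\eqref{slope0}, \eqref{conv} and~\eqref{wall} we obtain our main result.

\begin{enumerate}
\item[(I)] \emph{Let the gauge group be compact and simple, $\alpha$ a long root and $\xi,\zeta\geq0$. If $m_\alpha^2<0$ and the cutoff satisfies~\eqref{H}, then $V$ attains its infimum over $[0,\kappa)$ at a point $z_*>0$, and $V(z_*)<0$. The corresponding fields are stationary points of the full 1-loop potential $U$, for every value of~$g$.}
\item[(II)] \emph{Let the group be $SU(2)$, $\xi,\zeta\in[0,1]$ and $3\beta J\leq1$. Then $V''>0$ on $(0,\kappa)$. If $\delta m^2\geq0$, then $V$ is strictly increasing. If $\delta m^2<0$ and~\eqref{H} holds, then $z_*$ is the only zero of $V'$, and it is a non-degenerate minimum.}
\end{enumerate}

Let us apply this to $\sigma=e^{-x^n}$. Frullani's integral gives
\[
J=\frac1n\int_0^\infty\big(e^{-y}-2e^{-2y}+e^{-3y}\big)\frac{dy}y=\frac1n\log\frac43,\qquad
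\log\frac43<\frac13-\frac1{18}+\frac1{81}<\frac8{27}.
\]
For $n\geq2$ we have $J<1/6$, so $3\beta J<1$. Condition~\eqref{H} holds because $x/\tau$ diverges at both $0$ and~$\infty$, and $m_\alpha^2<0$ by section~\ref{mass}. Hence for all $n\geq2$ and $\xi,\zeta\in[0,1]$, statement~(I) applies to every group, and for $SU(2)$ the minimum is unique.

For $SU(2)$ with $n=1$ and $\xi=\zeta=0$ we have $3\beta J<1$ and $\delta m^2>0$, so $V$ is increasing. Since $\mathcal D$ grows with $\xi$ and $\zeta$, it follows that $V>0$ on $(0,\kappa)$ for all gauge parameters. The Gaussian cutoff thus gives no condensate of the form~\eqref{line} below the perturbative vacuum.

Litim's cutoff has $I_1=J=1/6$, $I_2=1/3$ and $\kappa=1$, and it satisfies~\eqref{H}. For $SU(2)$ it gives a unique non-trivial minimum for all $\xi,\zeta\in[0,1]$ except $\xi=\zeta=1$, where $\delta m^2=0$.

Finally, we locate the $SU(2)$ minimum for $\xi,\zeta\in[0,1]$ as $n\to\infty$. Since $\tau\leq x$ we have $\kappa\geq1$. Since $\kappa\leq x/\tau(x)\to x$ for each $x>1$, we have $\kappa\to1$. For fixed $z<1$ the integrand of $V_0'$ in~\eqref{derivs} is $O(\sigma)$ uniformly in~$n$, and dominated convergence gives $V'(z)\to z/3-1<0$. By convexity $z<z_*<\kappa$ for large $n$, so
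\begin{equation}
z_*\to1\qquad\text{as }n\to\infty .\label{sharp}
\end{equation}

\section{Stability and the Spin-Charge decomposition}\label{model}

We now take $SU(2)$ and assume that (II) provides a minimum $z_*>0$. By $O(4)\times U(1)$ invariance any constant field can be brought to the form
\[
W^1=\lambda_1e_1,\qquad W^2=\lambda_2e_2,\qquad \lambda_1\geq\lambda_2\geq0,
\]
with orthonormal four-vectors $e_1,e_2$ and some abelian component~$a$. The minimum is at $\lambda_1^2=z_*\Lambda^2$, $\lambda_2=0$, $a=0$.

The classical potential is a sum of non-negative terms, among which are
\[
\tfrac12|W^1\wedge W^2|^2,\qquad \tfrac12|a\wedge W^1|^2,\qquad \tfrac1{2\xi}(a\cdot W^1)^2 .
\]
For $0<\xi\leq1$ this gives $U_0\geq\frac12\lambda_1^2(\lambda_2^2+|a|^2)$. The same bound holds for $\xi=0$, where $a\cdot W^1=0$.

The function $U_1$ is analytic near the minimum and does not depend on~$g$. It is even in $(\lambda_2,a)$, by the symmetry $e^{\pi\ad T_1}$. So there are a neighbourhood of the minimum and a constant $c_0$, both independent of $g$, such that in this neighbourhood
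\begin{equation}
U\geq\frac{\Lambda^4}{16\pi^2}\,V\Big(\frac{\lambda_1^2}{\Lambda^2}\Big)+\Big(\frac{\lambda_1^2}{2g^2}-c_0\Lambda^2\Big)\big(\lambda_2^2+|a|^2\big).
\end{equation}
The coefficient of $\lambda_2^2+|a|^2$ is positive for small $g$. This completes the main result.

\begin{enumerate}
\item[(III)] \emph{For sufficiently small $g$ the minimum found in (II) is a local minimum of $U$ among all constant $SU(2)$ gauge fields. It is strict up to the action of $O(4)\times U(1)$.}
\end{enumerate}

The Spin-Charge variables~\cite{fn07,efremov} satisfy $\rho^2=A^+_\mu A^-_\mu$ and $\rho^4\mathbf n_3^2=(A^+_\mu A^-_\mu)^2-A^+_\mu A^+_\mu A^-_\nu A^-_\nu$. In our parametrization
\begin{equation}
\rho^2=\frac{\lambda_1^2+\lambda_2^2}{2g^2},\qquad |\mathbf n_3|=\frac{2\lambda_1\lambda_2}{\lambda_1^2+\lambda_2^2}.
\end{equation}
The condensate is therefore
\begin{equation}
\rho^2=z_*\,\frac{\Lambda^2}{2g^2},\qquad \mathbf n_3=0,
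\end{equation}
with $z_*$ independent of~$g$. The requirement $\rho\neq0$ of the decomposition is thus met at a stable point, with no condition imposed on~$\mathbf n$. This point is not the Mexican hat configuration $\mathbf n_3=\pm1$, $\rho^2=-\delta m^2/g^2$ of~\eqref{trunc}. In the sharp cutoff limit~\eqref{sharp} we find $\rho^2=\Lambda^2/(2g^2)$, whereas the Mexican hat with the mass~\eqref{msu2} gives $\Lambda^2/(8\pi^2)$.

These results concern the 1-loop potential at finite $\Lambda$, inside the horizon. Like the mass term, this potential depends on the gauge and on the cutoff, and we make no claim about $\Lambda=0$. The abelian mass~\eqref{mh} is negative in the gauges considered in~(II), so lower values of $U$ may occur at distant fields with $a\neq0$. We have not studied stability against non-constant perturbations, nor transverse stability for groups other than $SU(2)$. Whether solitons exist over this vacuum, where $\mathbf n$ lies on the equator, remains open.

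\appendix
\section{Determinants}\label{dets}

For the field~\eqref{line} we have $Y_\mu=k_\mu E$ and $X_\mu=-k_\mu E\Pi$, with $E=-i\ad T_1$. We use units in which $\ell=(1,0,0,0)$ and $k=(u,v,0,0)$. Put $\bar u=\tau u^2=t\gamma$ and $\bar v=\tau v^2=t(1-\gamma)$.

On the span of $T_2,T_3$, after a change of phase of one basis vector,
\[
E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
M_\tau=\begin{pmatrix}1-t&0\\ \tau u&1\end{pmatrix}.
\]
This gives the ghost determinant. Each of the two polarizations orthogonal to $\ell$ and $k$ decouples and contributes $\det\big(\sigma+\tau(\ell+kE)^2\big)=\Omega_+\Omega_-$.

In the plane of $\ell$ and $k$, let $(q_1,q_2)$ and $(q_1',q_2')$ be the components of the fluctuation along $T_2$ and $T_3$. The regularized YM Hessian is the quadratic form
\[
Q=\sigma(q_2^2+q_2'^2)+\tau(q_2+uq_2'-vq_1')^2+\tau(q_2'+uq_2-vq_1)^2 .
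\]
The regularized gauge conditions are $\chi=q_1-\tau(uq_1'+vq_2')$ and $\chi'=q_1'$. Thus $\mathcal D=\xi\zeta\det(Q+\chi^2/\xi+\chi'^2/\zeta)$, which extends as a polynomial to $\xi\zeta=0$.

The change to the variables $(q_2,q_2',\chi,\chi')$ has unit determinant up to sign. In these variables $Q$ is the sum of the squares of the rows of
\[
\begin{pmatrix}1&0&0&0\\0&1&0&0\\1&u&0&-v\\u&1-\bar v&-v&-\tau uv\end{pmatrix},
\]
with weights $\sigma,\sigma,\tau,\tau$. Hence $\mathcal D=\mathcal D_{12}+\xi\mathcal D_{123}+\zeta\mathcal D_{124}+\xi\zeta\mathcal D_{1234}$, where the subscripts label principal minors of~$Q$. The Cauchy--Binet formula gives
\begin{align*}
\mathcal D_{12}&=\sigma^2+\sigma\tau\big(1+2u^2+(1-\bar v)^2\big)+\tau^2(1-\bar v-u^2)^2
=\sigma(1+\bar u)^2+\tau(1-t)^2,\\
\mathcal D_{123}&=\tau v^2\big(\sigma^2+\sigma\tau(1+u^2)\big)=\sigma\bar v(1+\bar u),\\
\mathcal D_{124}&=\sigma^2\tau v^2(1+\tau^2u^2)+\sigma\tau^2v^2\big((1-t)^2+\sigma^2u^2\big)
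=\sigma\bar v\big(\sigma(1+\bar u)+\tau(1-t)^2\big),\\
\mathcal D_{1234}&=\sigma^2\bar v^2 .
\end{align*}
The sum is
\[
\mathcal D=\sigma(1+\bar u+\xi\bar v)(1+\bar u+\zeta\sigma\bar v)+\tau(1-t)^2(1+\zeta\sigma\bar v),
\]
which is~\eqref{D}. For $\tau=1$ it equals $(1-t)^2$, in agreement with~\eqref{star}.

Since $\alpha$ is long, the complement of $T_1,T_2,T_3$ in $\mathfrak g$ consists of singlets and doublets of this $\mathfrak{su}(2)$. On $T_1$ and on the singlets $E=0$, and they do not contribute. On the doublets $\Pi=0$ and $E=\pm\frac12$. From $\tr E^2=N$ we see that there are $4(N-2)$ such eigenvectors. For each of them
\[
Q=\sigma q_2^2+\tau\big(q_2\pm\tfrac12(uq_2-vq_1)\big)^2,\qquad \chi=q_1 .
\]
The ghost determinant is $1\pm\tau u/2$, and the bosonic determinant is
\[
\Big(1+\frac t4\pm\tau u\Big)^2\Big\{\Big(1\pm\frac{\tau u}2\Big)^2+\frac\sigma4(\bar u+\xi\bar v)\Big\}.
\]
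Because $\tau|u|\leq\sqrt t$, these are bounded below by $1-\sqrt t/2$ and $(1-\sqrt t/2)^6$ for $t<4$. The subtraction of $\Psi_*$ adds only polynomial terms in $z$, as in~\eqref{V0}. So $V_{\rm d}$ is smooth for $z<4\kappa$.

\section{The mass from the Slavnov--Taylor identity}\label{graphs}

We take $SU(2)$ and $\zeta=\xi$. The linear part of $\s$ leaves the cutoff term invariant, so only the quadratic part $\s_2$ contributes to $\Delta$ in~\eqref{msti}. We eliminate $\mathbf R\Phi$ by the Schwinger--Dyson equation. The contact terms are traces of $\ad$ and vanish, which leaves
\[
\Delta=-\Big\langle(\sigma\,\s_2\Phi^i)\,\frac{\delta L_{\rm int}}{\delta\Phi^i}\Big\rangle_{\rm conn}.
\]

Take off-diagonal external fields $W_\mu e^{-ipx}$ and $c\,e^{ipx}$. Put $Z=-i\ad c$, $\ell'=\ell-p$ and $S'=1/\ell'^2$, and let $C'=C(\ell')$. The colour traces are
\[
\tr ZY_\mu=2\,c\cdot W_\mu,\qquad \tr ZY_\mu\Pi=\tr Y_\mu Z\Pi=c\cdot W_\mu .
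\]
The cubic YM vertex is the part of $K$ linear in $Y$,
\[
K^{(1)}_{\mu\nu}=(\ell+\ell')\cdot Y\,\delta_{\mu\nu}+\ell'_\mu Y_\nu+Y_\mu\ell_\nu-2\ell'_\nu Y_\mu-2Y_\nu\ell_\mu .
\]
At 1-loop $\Delta=i\,c\cdot W_\mu\int\frac{d^4\ell}{(2\pi)^4}\,\sigma(\ell)\tau(\ell')\,\mathcal J_\mu$, where $\mathcal J_\mu$ is the sum of four terms:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
insertion&line&trace&term in $\mathcal J_\mu$\\\hline
$\s_2\A$, external $c$&$\A$--$\A$&$\tr Z\,C'_{\mu\nu}K^{(1)}_{\nu\mu}$&$\big(12\ell'+(6+2\xi)p\big)_\mu S'-2p_\nu C'_{\nu\mu}$\\
$\s_2\A$, external $c$&$\A$--$b$&$S'\tr Z\,\ell'\!\cdot X$&$-\ell'_\mu S'$\\
$\s_2\A$, external $W$&ghost&$S'\tr Y\!\cdot(-\ell'Z+pZ\Pi)$&$(-2\ell'+p)_\mu S'$\\
$\s_2c$, external $c$&ghost&$-S'\tr Z(\ell'\!\cdot Y+\ell\cdot X)$&$(-2\ell'+\ell)_\mu S'$
\end{tabular}
\end{center}
In the third line the loop momentum has been reversed. Adding the four terms,
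\begin{equation}
\mathcal J_\mu=(8\ell+2\xi p)_\mu S'-2p_\nu C'_{\nu\mu}.\label{J}
\end{equation}
Without the second line the sum is $\big(9\ell+(2\xi-1)p\big)_\mu S'-2p_\nu C'_{\nu\mu}$, which is the integrand of~\cite{efremov}.

To first order in $p$, an integration by parts gives
\[
\int\frac{d^4\ell}{(2\pi)^4}\,\sigma(\ell)\tau(\ell')\,\ell_\mu S'=p_\mu\,\frac{\Lambda^2}{16\pi^2}\Big(\frac{I_1}2-\frac{I_2}4\Big).
\]
The terms of~\eqref{J} containing $p$ explicitly give $p_\mu\frac{\Lambda^2}{16\pi^2}\big(2\xi-\frac{3+\xi}2\big)I_1$. To the same order the left side of~\eqref{msti} is $i\,c\cdot W_\mu\,p_\mu\,\delta m^2/g^2$. Therefore
\[
\delta m^2=\frac{g^2\Lambda^2}{32\pi^2}\big((3\xi+5)I_1-4I_2\big),
\]
in agreement with~\eqref{malpha} and~\eqref{msu2}.

\end{document}
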